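\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Graphs of Automorphisms and Xiao Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fibrations, relative irregularity, correspondences}
\subjclass[2020]{14D06, 14J29, 14H40}

\begin{abstract}
We give a short proof of the theorem of Albano and Pirola that three types of
cyclic covers of hyperelliptic curves yield counterexamples to Xiao's
conjecture. Each fibration is obtained by moving, in the square of an explicit
curve, the union of the graphs of an automorphism and of its inverse. This
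reducible fiber determines both the relative irregularity and the cyclic action
on the general fiber.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:S\to B$ be a fibration of a smooth complex projective surface over a
smooth curve, with connected general fiber $C$ of genus $g_C$. Its
\emph{relative irregularity} is $q_\pi=h^0(S,\Omega^1_S)-g(B)$. For non
isotrivial fibrations over $\bP^1$ one has $q_\pi\le (g_C+1)/2$ by a theorem of
Xiao \cite{X}, who expected the same bound over any base. Pirola \cite{P} found
a counterexample with $g_C=4$ and $q_\pi=3$; see \cite{BGN} for a modified form
of the conjecture. We use the terminology of \cite{AP}.

\begin{definition}
A \emph{Xiao fibration} is a non isotrivial fibration with $q_\pi>(g_C+1)/2$.
\end{definition}

Our aim is an elementary proof of the main result of \cite{AP}.

\begin{theorem}[Albano--Pirola]\label{main}
Cyclic covers of degree $p$ of hyperelliptic curves $E$ of genus $g$ give rise
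to Xiao fibrations with the following invariants:
\begin{enumerate}
\item $g=2$, $p=5$: \ $g_C=6$ and $q_\pi=4$;
\item $g=4$, $p=3$: \ $g_C=10$ and $q_\pi=6$;
\item $g=3$, $p=3$: \ $g_C=6$ and $q_\pi=4$.
\end{enumerate}
In cases $1$ and $2$ the general fiber $C$ is an \'etale cyclic cover of a
smooth $E$. In case $3$ the \'etale covers have genus $7$ and, as in
\cite[\S6]{AP}, $C$ is the normalization of a one-nodal limit of them.
\end{theorem}

Albano and Pirola start from the theorem of Ries \cite{R} that the Prym variety
of $C\to E$ is the square of a Jacobian $J(D)$. They find positive dimensional
fibers of the Prym map, computing its differential in case 1, and turn them into
fibrations by means of the Hilbert scheme of $D\times D$. For $p=3$ they also
give direct constructions. Grosselli and Spelta \cite{GS} recover the examples
by applying a dimension criterion for the Prym map in a computer search through
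families of Galois covers. The Prym fibers for $p=3$ have recently been
revisited by Shatsila \cite{Sh}.

Our idea is to choose $D$ first, and to give it an automorphism $\sigma$ of
order $p$ with rational quotient. In the three cases $D$ will be
\[
v^2=u^5+1,\qquad u^3=v^4+1,\qquad v^2=u^6+1,
\]
with $\sigma(u,v)=(e^{2\pi i/p}u,v)$. Let $\Gamma\subset D\times D$ be the union
of the graphs of $\sigma$ and $\sigma^{-1}$. Once $\Gamma$ moves, the rest can
be read from it. The holomorphic $1$-forms on its two components are exactly
those coming from $D\times D$, and this gives $q_\pi=2g_D$
(Section~\ref{s:fib}). The relation $1+\sigma+\dots+\sigma^{p-1}=0$ on $J(D)$
forces a free action of order $p$ on the smooth symmetric deformations of
$\Gamma$ (Section~\ref{s:corr}).

In cases 1 and 2 we move $\Gamma$ by means of an automorphism of the symmetric
square of $D$ (Sections~\ref{s:25} and~\ref{s:43}). In case 1 this is just the
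unit $1+\sigma$ of $\mathbb Z[\sigma]$. In case 3 we move the pencil
$D\to D/\langle\sigma\rangle$ (Section~\ref{s:33}). No Prym variety, moduli space or
Hilbert scheme is used, and the upper bound on $q_\pi$ needs no information on
$J(E)$. On the other hand we obtain one explicit fibration of each type, and
not the further results of \cite{AP} on the fibers of the Prym map.

\smallskip
\textbf{Sources.} The idea of working inside $D\times D$ comes from \cite{AP}.
So do the two families with $p=3$, which we specialize to particular curves
$D$: the description through the canonical involution is in \cite[\S5]{AP}, and
the pencils $|3t|$ and the analysis of the node are in \cite[\S6]{AP}. What we
add is the use of the fiber $\Gamma$ and the construction for $p=5$. The proof
of Lemma~\ref{closure} is modeled on the proof of Poncelet's theorem by two
involutions \cite{GH}. The relation between Poncelet pentagons and real
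multiplication in genus $2$ goes back to Humbert (see \cite{M}), and cyclic
covers occur as limits of dihedral ones in \cite{EMMW}. Lemma~\ref{onefiber} is
standard.

\section{Symmetric correspondences and dihedral groups}\label{s:corr}

Let $p\in\{3,5\}$. Let $D$ be a smooth projective curve of genus $g_D\ge2$ with
an automorphism $\sigma$ of order $p$ such that
$D/\langle\sigma\rangle\cong\bP^1$. Write $g+1$ for the number of fixed points
of $\sigma$. The Hurwitz formula gives $2g_D=(p-1)(g-1)$.

Choose a fixed point $o$ and embed $D$ in $J=J(D)$ by sending $x$ to the class
$[x]$ of $x-o$. Then $\sigma$ extends to a group automorphism of $J$. All the
fibers of $D\to\bP^1$ are linearly equivalent to $po$, so
\begin{equation}\label{norm}
1+\sigma+\dots+\sigma^{p-1}=0\quad\text{on }J.
\end{equation}

The graphs $\Gamma_\pm=\{(x,\sigma^{\pm1}x)\}\subset D\times D$ meet exactly
over the fixed points of $\sigma$. They do so transversally, since at such a
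point $\sigma$ acts on the tangent line by a primitive $p$-th root of unity,
which differs from its inverse. Thus $\Gamma=\Gamma_++\Gamma_-$ has $g+1$ nodes
and
\begin{equation}\label{genus}
p_a(\Gamma)=2g_D+g=p(g-1)+1.
\end{equation}

\begin{definition}
A \emph{deformation of $\Gamma$} is an effective divisor
$X\subset U\times D\times D$, with $U\subset D$ a Zariski neighborhood of $o$,
whose fibers $C_t\subset D\times D$, $t\in U$, are curves invariant under
$j(a,b)=(b,a)$, and such that $C_o=\Gamma$ as divisors.
\end{definition}

Each $C_t$ is numerically equivalent to $\Gamma$. Hence it has degree $2$ over
both factors and its arithmetic genus is given by \eqref{genus}.

\begin{lemma}\label{closure}
If a member $C_t$ of a deformation of $\Gamma$ is smooth and connected, then it
has a fixed point free automorphism $h$ of order $p$, of the form
$h(a,b)=(b,c)$. In particular $C_t$ is an \'etale cyclic cover of degree $p$ of
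the curve $E_t=C_t/\langle h\rangle$, which has genus $g$.
\end{lemma}

\begin{proof}
Remove from $U$ the closed set of those $s$ for which $C_s$ contains a curve
$\{b\}\times D$; it contains neither $o$ nor $t$. Now $C_s$ cuts a divisor
$a+c$ on each $\{b\}\times D$, and $\mu_s(b)=[a]+[c]$ defines a morphism
$U\times D\to J$. The maps $\mu_t,\mu_o:D\to J$ are homotopic, so they act in
the same way on holomorphic $1$-forms and differ by a constant $\kappa\in J$.
Therefore
\begin{equation}\label{rec}
\mu_t(b)=\eta[b]+\kappa,\qquad\text{where }\eta=\sigma+\sigma^{-1}.
\end{equation}

Let $j'$ be the covering involution of the first projection $C_t\to D$ and set
$h=j'j$. Then $h(a,b)=(b,c)$, where $a+c$ is the divisor cut by $C_t$ on
$\{b\}\times D$. Write an arbitrary orbit as $h^i(x_0,x_1)=(x_i,x_{i+1})$. By
\eqref{rec} we have $[x_{i-1}]+[x_{i+1}]=\eta[x_i]+\kappa$, so the differences
$y_i=[x_{i+1}]-[x_i]$ satisfy $y_{i-1}+y_{i+1}=\eta y_i$. It follows that
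\[
[x_p]-[x_0]=y_0+\dots+y_{p-1}=
\begin{cases}
(\eta+1)\,y_1&\text{if }p=3,\\
(\eta^2+\eta-1)\,y_2&\text{if }p=5.
\end{cases}
\]
This is zero by \eqref{norm}. So $x_p=x_0$, likewise $x_{p+1}=x_1$, and $h^p=1$.

If $h$ fixed $(a,b)$, we would have $a=b=c$. Then $C_t$ would be tangent at
$(a,a)$ to $\{a\}\times D$ and, by symmetry, to $D\times\{a\}$, which is
impossible for a smooth curve. As $p$ is prime, $\langle h\rangle$ has order $p$
and acts freely. The genus of $E_t$ follows from \eqref{genus}.
\end{proof}

\begin{remark}
Since $jhj=h^{-1}$, the automorphisms $h$ and $j$ generate a dihedral group of
order $2p$, as in \cite{AP}.
\end{remark}

We now give a way to produce deformations. Let $\rho:D\times D\to D^{(2)}$ be
the double cover of the symmetric square, $\Delta=\{2x: x\in D\}$ its branch
curve, and
\[
D_t=\{t+x: x\in D\},\qquad Z=\{x+\sigma x: x\in D\}.
\]

\begin{lemma}\label{move}
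Suppose that an automorphism $\tau$ of $D^{(2)}$ maps $D_o$ onto $Z$. Then the
curves $C_t=\rho^*\tau(D_t)$, $t\in D$, form a deformation of $\Gamma$ whose
general member is smooth and connected.
\end{lemma}

\begin{proof}
The pullback by $\rho$ of an irreducible curve other than $\Delta$ is reduced.
In particular $C_o=\rho^*Z=\Gamma$.

The curve $\Delta'=\tau^{-1}(\Delta)$ meets $D_o$ in $g+1$ points, because
$\Delta$ meets $Z$ in $g+1$ points. But $\Delta$ meets $D_o$ only at $2o$. So
$\Delta'\ne\Delta$, and $\rho^*\Delta'$ is reduced and thus transverse to
$\{t\}\times D$ for general $t$. As $\tau\circ\rho$ maps $\{t\}\times D$
isomorphically onto $\tau(D_t)$, this says that $\Delta$ cuts a reduced divisor
on the smooth curve $\tau(D_t)$. This divisor has degree $Z\cdot\Delta>0$ and is
the branch divisor of the double cover $C_t\to\tau(D_t)$. Hence $C_t$ is smooth
and connected.
\end{proof}

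\section{The fibration and its irregularity}\label{s:fib}

The relative irregularity can be computed on any one fiber, smooth or not.

\begin{lemma}\label{onefiber}
Let $F=\sum m_iF_i$ be a fiber of a fibration $\pi:S\to B$ and let
$\widetilde F_i$ be the normalization of $F_i$. Then $q_\pi$ is the rank of the
restriction map
\[
r_F:H^0(S,\Omega^1_S)\longrightarrow
\bigoplus_i H^0(\widetilde F_i,\Omega^1_{\widetilde F_i}).
\]
\end{lemma}

\begin{proof}
A holomorphic $1$-form $\omega$ on $S$ is closed, so the number
$\sum m_i\int_{F_i}\sqrt{-1}\,\omega\wedge\overline\omega$ is the same for all
fibers. It vanishes exactly when $r_F(\omega)=0$. Thus a form $\omega\in\ker r_F$
restricts to zero on every fiber. As the fibers are compact and connected,
$\omega=\pi^*\beta$ over the regular values of $\pi$. The form $\beta$ is
holomorphic on all of $B$, being a constant multiple of the trace of $\omega$
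along a smooth multisection. So $\ker r_F=\pi^*H^0(B,\Omega^1_B)$, which has
dimension $g(B)$.
\end{proof}

\begin{proposition}\label{fib}
Let $X$ be a deformation of $\Gamma$ whose general member $C_t$ is reduced and
irreducible. Let $S$ be a resolution of the closure of $X$ in
$D\times D\times D$ and $\pi:S\to D$ the first projection. Then $\pi$ is a non
isotrivial fibration, its general fiber is the normalization of $C_t$, and
$q_\pi=2g_D$.
\end{proposition}

\begin{proof}
The general fiber of $\pi$ is smooth and birational to $C_t$, so it is its
normalization. The surface $X$ is smooth at the smooth points of $C_o$. Near a
node of $C_o$ it has an analytic equation $z_1z_2=\phi(t)$, so it is smooth, or
has a singularity of type $A_k$, or (if $\phi=0$) is a union of two smooth
sheets. Hence the components of $F=\pi^{-1}(o)$ are $\Gamma_+$, $\Gamma_-$ and
possibly some rational curves, and the target of $r_F$ is
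$H^0(D,\Omega^1_D)^{\oplus2}$.

For $\alpha,\beta\in H^0(D,\Omega^1_D)$, pull back
$\mathrm{pr}_2^*\alpha+\mathrm{pr}_3^*\beta$ to $S$. Its image under $r_F$ is
\[
\bigl(\alpha+\sigma^*\beta,\ \alpha+(\sigma^{-1})^*\beta\bigr).
\]
If this is zero, then $\beta$ is invariant under $\sigma^2$, hence under
$\sigma$. So $\beta$ descends to $\bP^1$, and $\beta=\alpha=0$. Comparing
dimensions, we see that $r_F$ is onto, and $q_\pi=2g_D$ by
Lemma~\ref{onefiber}.

Suppose that the smooth fibers were all isomorphic to one curve $C$. By the
theorem of de Franchis there are only finitely many nonconstant maps $C\to D$,
as $g_D\ge2$. So infinitely many $C_t$ would equal the same irreducible curve
$C'\subset D\times D$. Then $U\times C'\subset X$, and $C'$ is a component of
$\Gamma$. This is absurd, since $C'$ has degree $2$ over $D$.
\end{proof}

\section{The case $g=2$, $p=5$}\label{s:25}

Let $D$ be the genus $2$ curve $v^2=u^5+1$ and
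$\sigma(u,v)=(e^{2\pi i/5}u,v)$. The quotient is the $v$-line. The fixed points
are $(0,\pm1)$ and the point $o$ at infinity, so $g=2$.

Since $2o\sim K_D$, the map $D^{(2)}\to J$, $a+b\mapsto[a]+[b]$, is the blow-up
of the origin: by Riemann--Roch it is birational and contracts only the line
$|K_D|$. By \eqref{norm},
\[
(1+\sigma)(\sigma+\sigma^3)=-1.
\]
So $1+\sigma$ is a group automorphism of $J$, and it lifts to an automorphism
$\tau$ of the blow-up $D^{(2)}$. From $(1+\sigma)[x]=[x]+[\sigma x]$ we get
$\tau(o+x)=x+\sigma x$ for $x\ne o$, hence $\tau(D_o)=Z$.

Lemma~\ref{move} and Proposition~\ref{fib} now give a non isotrivial fibration
with $q_\pi=4$, whose general fiber $C_t$ has genus $6$ by \eqref{genus}. By
Lemma~\ref{closure}, $C_t$ is an \'etale cyclic cover of degree $5$ of a curve
of genus $2$, which is necessarily hyperelliptic. This proves case 1 of
Theorem~\ref{main}.

\section{The case $g=4$, $p=3$}\label{s:43}

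Let $D$ be the smooth plane quartic $u^3=v^4+1$ and
$\sigma(u,v)=(e^{2\pi i/3}u,v)$. The quotient is the $v$-line. The fixed points
are the four points with $u=0$ and the point $o$ at infinity, so $g=4$.

Let $\tau$ be the involution of $D^{(2)}$ such that $\xi+\tau(\xi)$ is a line
section for every $\xi$. The lines $v=\text{const}$ cut the divisors
$o+x+\sigma x+\sigma^2x$, hence $\tau(D_o)=Z$. As before we obtain a non
isotrivial fibration with $q_\pi=6$, whose general fiber $C_t$ has genus $10$
and is an \'etale cyclic triple cover of a curve $E_t$ of genus $4$.

To see that $E_t$ is hyperelliptic, let $f_t:D\to\bP^1$ be the projection from
$t$, of degree $3$. If $(a,b)\in C_t$, then $t+a+b$ is contained in a line
section, so $f_t(a)=f_t(b)$. Since $h(a,b)=(b,c)$, the map $C_t\to\bP^1$ of
degree $6$ given by $(a,b)\mapsto f_t(a)$ is invariant under $h$. It induces a
map $E_t\to\bP^1$ of degree $2$. This proves case 2 of Theorem~\ref{main}.

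\section{The case $g=3$, $p=3$}\label{s:33}

Let $D$ be the genus $2$ curve $v^2=u^6+1$ and
$\sigma(u,v)=(e^{2\pi i/3}u,v)$. The quotient is the conic $v^2=w^2+1$, with
$w=u^3$. The fixed points are $(0,\pm1)$ and the two points at infinity, so
$g=3$. We take $o=(0,1)$, which is not a Weierstrass point.

For a map $f:D\to\bP^1$ of degree $3$, let $C_f\subset D\times D$ be the divisor
$\{f(a)=f(b)\}$ minus the diagonal. It is smooth at the points with $a\ne b$,
since $f$ cannot ramify at both $a$ and $b$. If $f=z^e$ in a local coordinate at
$a$, then near $(a,a)$ it has equation $(z_1^e-z_2^e)/(z_1-z_2)=0$. So $C_f$ is
smooth except for one node for each point of total ramification. If $f$ has a
point of simple ramification, then its monodromy is the full symmetric group and
$C_f$ is irreducible.

For $t$ not a Weierstrass point, $|3t|$ is a base point free pencil. Let $f_t$
be the corresponding map and $C_t=C_{f_t}$. Since $f_o$ is the quotient by
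$\sigma$, these curves form a deformation of $\Gamma$.

For general $t$, the map $f_t$ is totally ramified only at $t$. Indeed, if
$3a\sim3t$ and $a\neq t$, then $[a]=[t]+\varepsilon$ for one of the finitely
many $\varepsilon\in J$ of order $3$. If some $\varepsilon$ occurred for
infinitely many $t$, translation by $\varepsilon$ would give a free action of
order $3$ on $D$, whereas $3$ does not divide $2g_D-2=2$. The ramification
divisor of $f_t$ has degree $8$, so there are also six simple ramification
points.

The general $C_t$ is therefore irreducible with exactly one node, and it has
arithmetic genus $7$ by \eqref{genus}. Proposition~\ref{fib} gives a non
isotrivial fibration with $g_C=6$ and $q_\pi=4$.

It remains to identify the covers. The curve $C_f$ has the automorphism
$h(a,b)=(b,c)$ of order $3$, where $a+b+c$ is a fiber of $f$. It fixes only the
nodes, and $E_f=C_f/\langle h\rangle$ is a double cover of $\bP^1$. So if $f$
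has no total ramification, $C_f\to E_f$ is an \'etale cyclic triple cover of a
hyperelliptic curve, which has eight branch points and thus genus $3$. This is
the case for the pencil given by a general point of the surface $\Pic^3(D)$,
since the classes $3a$ and $K_D+a$ to be avoided fill only two curves. Hence
$C_t$ is a one-nodal limit of such covers. This proves case 3 and finishes the
proof of Theorem~\ref{main}.

\end{document}
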